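\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\textbf{The Nirenberg problem of arbitrary order:\\ A short proof of compactness and existence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin, Li and Xiong on compactness and existence of positive solutions of $P_\sigma v=c(n,\sigma)Kv^{\frac{n+2\sigma}{n-2\sigma}}$ on $\Sn$, for all $n\ge2$ and $\sigma\in(0,n/2)$. We blow up only once, at the global maximum. An identity of Pohozaev type whose kernel has a sign then bounds the solution by one bubble on the whole sphere, so the theory of isolated and isolated simple blow up points is not needed. The degree is computed directly, without a finite dimensional reduction and without appeal to the case $\sigma=1$.
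\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main problem}\label{sec:problem}

Throughout the paper $n\ge 2$, $0<\sigma<n/2$, and
\[
\al=n-2\sigma,\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad q=p+1=\frac{2n}{\al}.
\]
Given a positive function $K$ on the unit sphere $\Sn\subset\R^{n+1}$, we consider
\begin{equation}\label{eq:main}
P_\sigma v=c(n,\sigma)Kv^p,\quad v>0\quad\text{on }\Sn .
\end{equation}
The intertwining operator $P_\sigma$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$, and $c(n,\sigma)=P_\sigma(1)$. In terms of $I=c(n,\sigma)P_\sigma^{-1}$ the equation reads
\begin{equation}\label{eq:int}
v=I(Kv^p).
\end{equation}
By a \emph{solution} we mean a positive continuous function satisfying \eqref{eq:int}. Distances $|\xi-\eta|$ are those of $\R^{n+1}$, and gradients on $\Sn$ are regarded as vectors of $\R^{n+1}$. Apart from textbook degree theory, we use only the following three facts.

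\medskip

$\bullet$ \emph{Green's representation} (see \cite{Be,Br}). For a constant $c_0=c_0(n,\sigma)>0$,
\[
If(\xi)=c_0\int_{\Sn}\frac{f(\eta)}{|\xi-\eta|^{\al}}\ud\eta .
\]
The eigenvalues of $I$ decrease strictly with $k$. They equal $1$ for $k=0$ and $1/p$ for $k=1$.

\medskip

$\bullet$ \emph{Smoothing} (see \cite[Chapter 13]{Ta}). Being a pseudodifferential operator of order $-2\sigma$, $I$ is bounded from $C^s(\Sn)$ to $C^{s'}(\Sn)$ for $0\le s\le s'<s+2\sigma$. By iteration, solutions are $C^1$ if $K\in C^1$. They are $C^2$ if moreover $\sigma>1/2$ or $K\in C^{1,1}$, and then $\|v\|_{C^2}$ is bounded in terms of $K$ and of positive upper and lower bounds for $v$.

\medskip

$\bullet$ \emph{The Liouville theorem} of Chen-Li-Ou \cite{CLO} and Li \cite{Li04}. For a constant $\kappa>0$, the positive continuous solutions of $U=c_0\kappa\,|x|^{-\al}*U^p$ in $\R^n$ are the functions
\[
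\lambda^{\al/2}\big(1+\tfrac14\kappa^{1/\sigma}\lambda^2|x-x_0|^2\big)^{-\al/2},\qquad \lambda>0,\ x_0\in\R^n .
\]
By stereographic projection, the solutions of \eqref{eq:int} with $K\equiv1$ are therefore the bubbles
\begin{equation}\label{eq:bubble}
v_{\xi_0,\lambda}(\xi)=\Big(\frac{\lambda}{1+\frac14(\lambda^2-1)|\xi-\xi_0|^2}\Big)^{\al/2},\qquad \lambda\ge1,\ \xi_0\in\Sn .
\end{equation}

\subsection{Conformal geometry and known results}

Solving \eqref{eq:main} amounts to prescribing a curvature of order $2\sigma$ in the conformal class of the round metric. We recall only the work closest to this paper. A broad survey is in \cite{JLX}.

\medskip

\noindent\textbf{(i) Scalar curvature ($\sigma=1$).} On $\mathbb S^3$, existence under an index counting condition is due to Bahri-Coron \cite{BC}, and compactness to Chang-Gursky-Yang \cite{CGY} and Schoen-Zhang \cite{SZ}. Li \cite{Li95} obtained both in higher dimensions under a flatness condition of order $\beta\in(n-2,n)$.

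\medskip

\noindent\textbf{(ii) $Q$-curvature ($\sigma=2$).} The fourth order counterparts are due to Djadli-Malchiodi-Ould Ahmedou \cite{DMO} and Felli \cite{Fe}.

\medskip

\noindent\textbf{(iii) General orders.} Jin, Li and Xiong treated $\sigma\in(0,1)$ in \cite{JLX1,JLX2}, and then all $\sigma\in(0,n/2)$ in \cite{JLX} by means of \eqref{eq:int}. Their compactness proof follows the scheme of \cite{SZ,Li95}. It establishes sharp estimates at isolated simple blow up points, shows that isolated blow up points are simple, separates the bubbles, and finally reduces their number to one. For existence they deform $\sigma$ to $1$, adjusting the flatness of $K$ when necessary, and quote the degree formula of \cite{Li95}. Li-Tang-Wang-Zhou \cite{LTWZ} reached the endpoint $\beta=n-2\sigma$ by combining the blow up analysis of \cite{JLX} with a perturbation theorem and with \cite[Section 6]{Li95}. The same blow up scheme underlies the recent work \cite{QTW} on the CR sphere.

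\subsection{Main results}

We consider $K\in C^1(\Sn)$ with the following property. At every critical point $\bar\xi$ there are geodesic normal coordinates $y$ in which, as $y\to0$,
\begin{equation}\label{eq:K}
K(y)=K(0)+\sum_{j=1}^n a_j|y_j|^{\beta}+R(y),\qquad |\nabla R(y)|=o(|y|^{\beta-1}),
\end{equation}
where $\beta=\beta(\bar\xi)$ and $a_j=a_j(\bar\xi)$ satisfy
\begin{equation}\label{eq:K2}
\max\{1,n-2\sigma\}<\beta<n,\qquad a_j\ne0\ \text{ for all } j,\qquad \sum_{j=1}^na_j\neq0 .
\end{equation}
Let $m(\bar\xi)$ be the number of negative $a_j(\bar\xi)$, and let $\mathcal C^-$ be the set of critical points with $\sum_j a_j<0$.

\begin{thm}\label{thm:A}
Let $K\in C^1(\Sn)$ be positive and satisfy \eqref{eq:K}--\eqref{eq:K2} at each critical point. If $\sigma\le1/2$, assume also $K\in C^{1,1}(\Sn)$. Then there is $C=C(n,\sigma,K)$ such that every solution of \eqref{eq:main} satisfies
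\[
1/C\le v\le C,\qquad \|v\|_{C^2(\Sn)}\le C .
\]
If in addition
\begin{equation}\label{eq:index}
\sum_{\xi\in\mathcal C^-}(-1)^{m(\xi)}\neq(-1)^n,
\end{equation}
then \eqref{eq:main} has a positive $C^2$ solution.
\end{thm}

This contains the main theorem of Jin-Li-Xiong \cite[Theorem 1.4]{JLX}. There it is assumed that $\beta\in(n-2\sigma,n)$ and $|\nabla^sR|=o(|y|^{\beta-s})$ for $0\le s\le[\beta]$, together with further H\"older regularity of $K$. Since $K(y)-K(0)=o(|y|)$ at a critical point, the case $s=0$ forces $\beta>1$, and the case $s=1$ is then \eqref{eq:K}.

The blow up analysis uses only one consequence of \eqref{eq:K}.

\begin{defn}
For $\beta\ge1$ and $A\ge1$, let $\cK_\beta(A)$ be the set of $K\in C^1(\Sn)$ such that $1/A\le K\le A$ and
\begin{equation}\label{eq:flat}
|\nabla K(\eta)-\nabla K(\xi)|\le\tfrac12|\nabla K(\xi)|+A|\xi-\eta|^{\beta-1}\quad\text{for all }\xi\ne\eta .
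\end{equation}
\end{defn}

Taking for $\xi$ a maximum point, we see that $|\nabla K|\le 2^{\beta-1}A$ in this class. The next theorem is a by-product of the proof of Theorem \ref{thm:A}.

\begin{thm}\label{thm:B}
Let $\max\{1,n-2\sigma\}\le\beta<n$.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:main} with $K\in\cK_\beta(A)$ satisfies $\|v\|_{H^\sigma(\Sn)}\le C(n,\sigma,\beta,A)$.
\item[(ii)] Suppose $\beta>n-2\sigma$. Let $v_i$ be solutions for $K_i\in\cK_\beta(A)$ with $v_i(\xi_i)=\max v_i\to\infty$. Then, along a subsequence and for suitable $\lambda_i\to\infty$,
\[
K_i(\xi_i)^{\frac{n-2\sigma}{4\sigma}}\,v_i/v_{\xi_i,\lambda_i}\to1\quad\text{uniformly on }\Sn .
\]
\end{itemize}
\end{thm}

These are the energy bound and the one point blow up theorem of \cite[Theorems 1.6 and 1.7]{JLX}. Remark \ref{rem:star} compares the hypotheses. The variational result of \cite{JLX} for antipodally symmetric $K$ is a separate matter and is not treated here.

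\medskip

The main idea is to follow only the highest bubble, and to measure everything outside it by the mass $(\max v)\,v^p\ud\xi$. Because the maximum is global, $v$ is bounded by the bubble up to any radius within which this mass is small (Lemma \ref{lem:decay}). Conversely, this bound and an identity with a signed kernel (Lemma \ref{lem:poh}) make the mass smaller still, so the radius can be pushed to the antipode (Proposition \ref{prop:key}). We center the identity slightly downhill from the maximum point of $v$, in the direction of $-\nabla K$. The contribution of $\nabla K$ at that point then has the favorable sign and need not be estimated. For existence we deform $K$ all the way to the constant $1$, keeping the Kazdan-Warner condition as an additional equation. One computation (Lemma \ref{lem:dir}) serves both to exclude the last bubble and to identify the degree.

Several ingredients are borrowed. Working with \eqref{eq:int}, and the removal of the additive constant in Lemma \ref{lem:profile}, come from \cite{JLX}. That the influence of other bubbles enters a Pohozaev identity with a sign is the central mechanism of \cite{SZ,Li95,JLX}. Lemma \ref{lem:poh} is a spherical, smoothly truncated form of the identities in \cite{Xu,JLX}, and a related localized identity in $\R^n$ appears in \cite{LLZ}. Following a bubble up to a maximal radius is familiar from Druet \cite{Dr}. A recent argument of this kind for the $p$-Laplacian, under an assumed preliminary decay, is in Qin-Zhang \cite{QZ}. Lemma \ref{lem:decay} combines the usual weighted point selection with the splitting of Riesz potentials used by Hedberg \cite{He}. The multipliers $\Lambda\cdot\xi$ go back to Aubin \cite{Au}. Their elimination by the Kazdan-Warner identity, the homotopy $1-t+tK$, and the passage to a map into $\R^{n+1}$ are from \cite{CY,CGY,Li95}. What we believe to be new is the argument for Proposition \ref{prop:key}, and the arrangement of the homotopy that makes a perturbation analysis unnecessary.

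Section \ref{sec:local} contains three lemmas on the integral equation. In Section \ref{sec:global} we prove Theorem \ref{thm:B} and the bounds in Theorem \ref{thm:A}. Existence is proved in Section \ref{sec:exist}.

\section{Local analysis}\label{sec:local}

\subsection{A Pohozaev type identity}

\begin{lem}\label{lem:poh}
Let $K,\chi\in C^1(\Sn)$ have arbitrary sign, let $v$ be a solution of \eqref{eq:int}, and put $f=Kv^p$. If $\ell$ is the restriction to $\Sn$ of an affine function, then
\begin{equation}\label{eq:poh}
\int_{\Sn}\nabla\ell\cdot\nabla(\chi K)\,v^q
=nc_0\iint\frac{(\chi(\xi)-\chi(\eta))(\ell(\xi)-\ell(\eta))}{|\xi-\eta|^{\al+2}}f(\xi)f(\eta)\ud\xi\ud\eta .
\end{equation}
In particular, $\chi\equiv1$ gives the Kazdan-Warner identity
\begin{equation}\label{eq:KW}
\int_{\Sn}\nabla K\,v^q=0\quad\text{in }\R^{n+1}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\ell(\xi)=e\cdot\xi$, so that $\nabla\ell=e-\ell\xi$ and $\Delta\ell=-n\ell$. Set $Dg=\nabla\ell\cdot\nabla g-\frac\al2\ell g$. Then $qv^pDv=\operatorname{div}(v^q\nabla\ell)$, so the left side of \eqref{eq:poh} equals $-q\int\chi f\,Dv$.

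For $\delta>0$ let $G_\delta=(|\xi-\eta|^2+\delta)^{-\al/2}$ and $v_\delta(\xi)=c_0\int G_\delta f(\eta)\ud\eta$. As $\delta\to0$ we have $v_\delta\to v$ uniformly. Since $\chi f\in C^1$, integration by parts gives $\int\chi f\,Dv_\delta\to\int\chi f\,Dv$. Using $\xi\cdot(\xi-\eta)=\frac12|\xi-\eta|^2$, we compute
\[
D_\xi G_\delta=-\al\,\frac{\ell(\xi)-\ell(\eta)}{(|\xi-\eta|^2+\delta)^{\al/2+1}}-\frac\al2\,\frac{\delta\,\ell(\xi)}{(|\xi-\eta|^2+\delta)^{\al/2+1}} .
\]
Insert this in $-q\int\chi f\,Dv_\delta$. The second term is $O(|\xi-\eta|^{-\al})$ and tends to $0$ off the diagonal, so it disappears in the limit. The first term is antisymmetric, so its factor $\chi(\xi)$ can be replaced by $\frac12(\chi(\xi)-\chi(\eta))$. The resulting kernel is again $O(|\xi-\eta|^{-\al})$. As $q\al/2=n$, dominated convergence yields \eqref{eq:poh}.
\end{proof}

\subsection{The blow up profile at the maximum point}\label{sec:profile}

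We first fix a rescaling. Let $\xi_i\to\bar\xi$ in $\Sn$ and $\mu_i\to0^+$, and write $\rho=|\xi-\xi_i|$. Take normal coordinates $y$ at $\bar\xi$, with $|y|<\pi$, and identify $\R^n$ with $T_{\bar\xi}\Sn\subset\R^{n+1}$. If $y^{(i)}$ is the coordinate of $\xi_i$, the rescaled variable $x$ is defined by
\[
\xi=\exp_{\bar\xi}(y^{(i)}+\mu_ix).
\]
Locally uniformly in $x$ we have $(\xi-\xi_i)/\mu_i\to x$ and $\mu_i^{-n}\mathrm d\xi/\mathrm dx\to1$. On the whole chart, for large $i$, we have $|x|/C\le\rho/\mu_i\le|x|$ and $\mu_i^{-n}\mathrm d\xi/\mathrm dx\le1$.

Two properties of a sequence of positive functions $v_i$ will matter:
\begin{align}
\mu_i^{\al/2}v_i&\to U(x)=(1+k|x|^2)^{-\al/2}\quad\text{locally uniformly in $x$, for some }k>0,\label{eq:P}\\
\mu_i^{\al/2}v_i&\le C(1+\rho/\mu_i)^{-\al}.\label{eq:B}
\end{align}
Under \eqref{eq:P}, the density of $v_i^q\ud\xi$ with respect to $\mathrm dx$ tends to $U^q$. Where \eqref{eq:B} holds, this density is at most $C(1+|x|)^{-2n}$. There, dominated convergence applies to all integrands that are $O((1+|x|)^\beta)$ with $\beta<n$.

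\begin{lem}\label{lem:profile}
Let $v_i$ be solutions for $K_i\in\cK_\beta(A)$, and suppose that $\mu_i^{-\al/2}:=v_i(\xi_i)=\max v_i\to\infty$. Then, along a subsequence, $\xi_i\to\bar\xi$, $K_i(\xi_i)\to\kappa$, and \eqref{eq:P} holds with $k=\kappa^{1/\sigma}/4$. The function $H=c_0\kappa U^p$ is integrable, and $\int_{\R^n}|x|^{-\al}H=1$.
\end{lem}

\begin{proof}
We may assume that $\xi_i$ and $K_i(\xi_i)$ converge. Let $F_i:\R^n\to\Sn\setminus\{-\xi_i\}$ be the inverse stereographic projection with $F_i(0)=\xi_i$, dilated so that its conformal factor is $J_i(x)=\mu_i/(1+\mu_i^2|x|^2/4)$. Then $|F_i(x)-F_i(x')|^2=J_i(x)J_i(x')|x-x'|^2$. Hence $u_i=J_i^{\al/2}\,v_i\circ F_i$ satisfies
\[
u_i=|x|^{-\al}*g_i,\qquad g_i=c_0(K_i\circ F_i)u_i^p,\qquad 0<u_i\le u_i(0)=1 .
\]
For $2|x|\le s\le|x'|$ we have $\big||x-x'|^{-\al}-|x'|^{-\al}\big|\le C|x|s^{-1}|x'|^{-\al}$. Since $\int|x'|^{-\al}g_i=1$, it follows that
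\begin{equation}\label{eq:trunc}
\Big|u_i(x)-1-\int_{|x'|<s}\big(|x-x'|^{-\al}-|x'|^{-\al}\big)g_i(x')\ud x'\Big|\le\frac{C|x|}{s}\quad\text{for }|x|\le\frac s2 .
\end{equation}
The $g_i$ are uniformly bounded, so for each $s$ the integrals in \eqref{eq:trunc} are equicontinuous in $x$. As $s$ is arbitrary, a subsequence of $u_i$ converges locally uniformly to some $U$ with $0\le U\le U(0)=1$, and $g_i\to H:=c_0\kappa U^p$.

By Fatou's lemma, $\gamma:=1-\int|x|^{-\al}H\ge0$. Letting $i\to\infty$ and then $s\to\infty$ in \eqref{eq:trunc}, we get $U=\gamma+|x|^{-\al}*H$. If $\gamma>0$, then $H\ge c_0\kappa\gamma^p$ and $\int|x|^{-\al}H=\infty$, which is impossible. So $\gamma=0$, and the Liouville theorem identifies $U$. In particular $H=O(|x|^{-n-2\sigma})$ is integrable.

Finally, $U$ is radial, and on bounded sets $|x|=\rho/\mu_i+o(1)$ both for the stereographic variable and for the rescaled variable. Thus \eqref{eq:P} follows.
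\end{proof}

\subsection{Small mass implies decay}

\begin{lem}\label{lem:decay}
There is $\va=\va(n,\sigma,A)\in(0,1)$ with the following property. Let $h,w$ be positive continuous functions on $\Sn$ with
\begin{equation}\label{eq:hw}
w(\xi)=\int_{\Sn}\frac{h(\eta)}{|\xi-\eta|^\al}\ud\eta,\qquad h\le c_0A\,w^{n/\al}.
\end{equation}
Let $\rho=|\cdot-\,\xi_0|$ for some $\xi_0\in\Sn$, and let $0<2r_0\le r\le2$. If $\int_{\rho>r_0}\min\{1,(r/\rho)^\al\}\,h\le\va$, then
\[
w\le C(n,\sigma)\,\rho^{-\al}\Big(1+\int_{\rho\le r_0}h\Big)\quad\text{for }2r_0\le\rho\le r .
\]
\end{lem}

\begin{proof}
The function $d=\min\{\rho-r_0,\,2r-\rho\}$ is $1$-Lipschitz. Let $\zeta$ maximize $d^\al w$ over $\{d\ge0\}$, and put $\delta=d(\zeta)\in(0,r]$. On $\mathcal B=\{\eta:|\eta-\zeta|<\delta/2\}$ we have $d>\delta/2$. Hence $w\le2^\al w(\zeta)$ and $r_0<\rho<2r$ on $\mathcal B$, and so $\int_{\mathcal B}h\le2^\al\va$. Splitting $\mathcal B$ at the distance $s=\va^{1/n}w(\zeta)^{-1/\al}$ from $\zeta$, we get
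\[
\int_{\mathcal B}\frac{h(\eta)}{|\zeta-\eta|^\al}\ud\eta\le CA\,w(\zeta)^{n/\al}s^{2\sigma}+2^\al\va s^{-\al}
=(CA+2^\al)\,\va^{2\sigma/n}w(\zeta).
\]
Fix $\va$ so that the right side is at most $w(\zeta)/2$.

For $\eta\notin\mathcal B$ we have $|\zeta-\eta|\ge\frac\delta8\max\{1,\rho(\eta)/r\}$. This is clear if $\rho(\eta)\le4r$, and otherwise it follows from $|\zeta-\eta|\ge\rho(\eta)/2$. Therefore
\[
\tfrac12w(\zeta)\le\int_{\Sn\setminus\mathcal B}\frac{h(\eta)}{|\zeta-\eta|^\al}\ud\eta\le\Big(\frac8\delta\Big)^{\al}\Big(\va+\int_{\rho\le r_0}h\Big).
\]
This bounds the maximum of $d^\al w$. It remains to note that $d\ge\rho/2$ for $2r_0\le\rho\le r$.
\end{proof}

\section{Global analysis on the sphere}\label{sec:global}

\subsection{One blow up point and the energy bound}

\begin{prop}\label{prop:key}
Let $\max\{1,\al\}\le\beta<n$, and let $v_i$ be the subsequence given by Lemma \ref{lem:profile}. Then $(\max v_i)\int_{\Sn}v_i^p$ is bounded. If $\beta>\al$, then \eqref{eq:B} holds on all of $\Sn$.
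\end{prop}

\begin{proof}
We take $i$ large and mostly omit it from the notation. Constants do not depend on $i$. Put
\[
w=\mu^{-\al/2}v,\qquad h=c_0\,\mu^{-\al/2}Kv^p .
\]
Since $\xi_i$ is a global maximum point, $v\le\mu^{-\al/2}$. Hence $\mu^{-\al/2}v^p\le(\mu^{-\al/2}v)^{(p+1)/2}=w^{n/\al}$, and \eqref{eq:hw} holds. Also $w\le w(\xi_i)=\mu^{-\al}$, and the density of $h\ud\xi$ with respect to $\mathrm dx$ tends to $H$ locally uniformly.

\medskip
\emph{Step 1. A stopping radius.} Take $\va$ from Lemma \ref{lem:decay}, and fix $s_0>0$ with $\int_{|x|>s_0}H\le\va/2$. The function
\[
N(r)=\int_{\rho>s_0\mu}\min\{1,(r/\rho)^\al\}\,h
\]
is continuous and nondecreasing, with $N(0)=0$. From now on $r=r_i$ is the largest number in $(0,2]$ with $N(r)\le\va$. We claim that $r/\mu\to\infty$. Indeed,
\[
\int_{\Sn}(\mu/\rho)^\al h=\mu^\al w(\xi_i)=1=\int_{\R^n}|x|^{-\al}H .
\]
For fixed $s>s_0$, the part of the first integral over $\{\rho\le s\mu\}$ tends to the part of the last one over $\{|x|\le s\}$. So the same is true of the complementary parts. Consequently
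\[
N(s\mu)\to\int_{|x|>s_0}\min\{1,(s/|x|)^\al\}H\le\va/2 ,
\]
and $r\ge s\mu$ for large $i$, as claimed.

Lemma \ref{lem:decay} with $r_0=s_0\mu$, together with $w\le\mu^{-\al}$, now shows that
\begin{equation}\label{eq:Bloc}
\text{\eqref{eq:B} holds on }\{\rho\le r\}.
\end{equation}
On this set the density of $h\ud\xi$ is thus at most $C(1+|x|)^{-n-2\sigma}$. By dominated convergence,
\begin{equation}\label{eq:inner}
\int_{s_0\mu<\rho\le r}h\le\frac\va2+o(1).
\end{equation}

\medskip
\emph{Step 2. The left side of \eqref{eq:poh}.} Write $\nabla K(\xi_i)=|\nabla K(\xi_i)|\,e_i$, with $e_i$ a unit tangent vector at $\xi_i$. Fix $T>0$ with $\int_{\R^n}(T-|x|)U^q>0$, and set
\[
z=\exp_{\xi_i}(-T\mu e_i),\qquad \ell(\xi)=\tfrac12|\xi-z|^2=1-z\cdot\xi .
\]
Let $\chi$ be a smooth nonincreasing function of $|\xi-z|$, equal to $1$ for $|\xi-z|\le r/4$ and to $0$ for $|\xi-z|\ge r/2$, with $|\nabla\chi|\le C/r$. Since $|z-\xi_i|\le T\mu=o(r)$, the support of $\chi$ lies in $\{\rho\le r\}$, and that of $\nabla\chi$ in $\{r/8\le\rho\le r\}$.

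The vector $\nabla\ell(\xi)$ is the tangential part of $\xi-z$. Hence $|\nabla\ell|\le|\xi-z|\le\mu(|x|+T)$, and $\mu^{-1}\nabla\ell=x+Te_i+o(1)$ for fixed $x$. By \eqref{eq:flat},
\[
\nabla\ell\cdot\nabla K\ge|\nabla K(\xi_i)|\big(\nabla\ell\cdot e_i-\tfrac12|\nabla\ell|\big)-A\mu^\beta(|x|+T)^\beta .
\]
By \eqref{eq:Bloc}, dominated convergence and $\int xU^q=0$,
\[
\frac1\mu\int_{\Sn}\chi\big(\nabla\ell\cdot e_i-\tfrac12|\nabla\ell|\big)v^q\ge\frac12\int_{\R^n}(T-|x|)U^q+o(1)>0 .
\]
So the term containing $|\nabla K(\xi_i)|$ can be dropped. Since $\beta<n$, we are left with $\int\chi\nabla\ell\cdot\nabla K\,v^q\ge-C\mu^\beta$.

On the support of $\nabla\chi$, which has volume $O(r^n)$, we have $|\nabla\ell\cdot\nabla\chi|\le C$ and $v^q\le C\mu^nr^{-2n}$. Altogether,
\begin{equation}\label{eq:left}
\int_{\Sn}\nabla\ell\cdot\nabla(\chi K)\,v^q\ge-C\mu^\beta-C(\mu/r)^n .
\end{equation}

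\medskip
\emph{Step 3. The right side of \eqref{eq:poh}.} Since $\chi$ is a nonincreasing function of $\ell$, the integrand is nonpositive everywhere. We keep only the pairs with $\rho(\xi)\le\mu$ and $\rho(\eta)>r$. For these, $\chi(\xi)=1$, $\chi(\eta)=0$, $\ell(\eta)-\ell(\xi)\ge\rho(\eta)^2/4$ and $|\xi-\eta|\le2\rho(\eta)$. Moreover $f=c_0^{-1}\mu^{\al/2}h$ and $\int_{\rho\le\mu}h\to\int_{|x|\le1}H>0$. Hence the right side of \eqref{eq:poh} is at most $-C^{-1}\mu^\al\int_{\rho>r}\rho^{-\al}h$. Comparing with \eqref{eq:left}, we obtain
\begin{equation}\label{eq:outer}
\int_{\rho>r}(r/\rho)^\al h\le Cr^\al\mu^{\beta-\al}+C(\mu/r)^{2\sigma}.
\end{equation}

\medskip
\emph{Step 4. Conclusion.} Adding \eqref{eq:inner} and \eqref{eq:outer} gives
\[
N(r)\le\frac\va2+Cr^\al\mu^{\beta-\al}+o(1).
\]
By the definition of $r$, either $r=2$ or $N(r)=\va$. If $\beta>\al$, we conclude that $r=2$ for large $i$, so \eqref{eq:Bloc} covers the sphere. If $\beta=\al$, we conclude that $r\ge1/C$. In both cases
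\[
\int_{\Sn}h\le\int_{\rho\le s_0\mu}h+(2/r)^\al N(r)\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) We have $\|v\|_{H^\sigma}^2\le C\int vP_\sigma v\le C(\max v)\int v^p$. If the last quantity tended to infinity along a sequence of solutions, so would $\max v$. This contradicts Proposition \ref{prop:key}.

(ii) After rotations we may assume $\xi_i=\bar\xi$. Pass to the subsequence of Lemma \ref{lem:profile} and put $\lambda_i=\kappa^{1/(2\sigma)}/\mu_i$. Let $\varphi_i$ be the M\"obius map given by $x\mapsto x/\lambda_i$ in stereographic coordinates centered at $\bar\xi$. The function
\[
\tilde v_i=|\det \mathrm d\varphi_i|^{\al/(2n)}\,v_i\circ\varphi_i=(v_i/v_{\bar\xi,\lambda_i})\circ\varphi_i
\]
solves \eqref{eq:int} with coefficient $K_i\circ\varphi_i$. By \eqref{eq:B} the $\tilde v_i$ are uniformly bounded, and so they are equicontinuous by smoothing. By \eqref{eq:P} they tend to $\kappa^{-\al/(4\sigma)}$ at every point other than $-\bar\xi$. The convergence is therefore uniform.
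\end{proof}

\begin{rem}\label{rem:star}
Theorems 1.6 and 1.7 of \cite{JLX} assume a condition called $(*)'_\beta$, with $\beta>1$. It asks that, on a set $\{|\nabla K|<d\}$,
\[
[\nabla^{[\beta]}K]_{C^{\beta-[\beta]}}\le L,\qquad |\nabla^sK|\le L|\nabla K|^{\frac{\beta-s}{\beta-1}}\quad(2\le s\le[\beta]).
\]
This implies \eqref{eq:flat}. Choose a small $\delta$ such that $\nabla K$ oscillates by less than $d/4$ on balls of radius $\delta$. Only the case $\tau=|\xi-\eta|<\delta$, $|\nabla K(\xi)|<d/2$ needs an argument. In that case Taylor's formula bounds the left side of \eqref{eq:flat} by
\[
C\tau|\nabla K(\xi)|+CL\sum_{s=2}^{[\beta]}|\nabla K(\xi)|^{\frac{\beta-s}{\beta-1}}\tau^{s-1}+CL\tau^{\beta-1},
\]
and Young's inequality gives \eqref{eq:flat}. The resulting $A$ depends on the modulus of continuity of $\nabla K$, as do the constants in \cite[Theorem 3.3]{JLX}, on which those two theorems rest. For $\beta=1$, \eqref{eq:flat} holds for every $K\in C^1$ with $A\ge2\max|\nabla K|$.
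\end{rem}

\subsection{Compactness}

In the rest of the paper $K$ is as in Theorem \ref{thm:A}, and $K_t=1-t+tK$ for $0\le t\le1$. At a critical point $\bar\xi$, write $Q(y)=\sum_ja_j|y_j|^\beta$. By \eqref{eq:K},
\begin{equation}\label{eq:gradK}
\nabla K(\exp_{\bar\xi}y)=\nabla Q(y)+o(|y|^{\beta-1})\quad\text{in }\R^{n+1}.
\end{equation}
The field $\nabla Q$ is continuous, homogeneous of degree $\beta-1$, and nonzero for $y\neq0$. So the critical points are isolated, hence finite in number. Let $\beta_0$ be the smallest of the exponents $\beta(\bar\xi)$.

\begin{lem}\label{lem:class}
There is $A$ such that $K_t\in\cK_{\beta_0}(A)$ for all $t\in[0,1]$.
\end{lem}

\begin{proof}
Since $\nabla K_t=t\nabla K$, it suffices to prove \eqref{eq:flat} for $K$. If it fails for every $A$, there are $\xi_i\neq\eta_i$ with
\begin{equation}\label{eq:fail}
|\nabla K(\eta_i)-\nabla K(\xi_i)|>\tfrac12|\nabla K(\xi_i)|+i\,|\xi_i-\eta_i|^{\beta_0-1}.
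\end{equation}
Then $|\xi_i-\eta_i|\to0$, so the left side tends to $0$. Along a subsequence, both points therefore tend to a critical point $\bar\xi$, with exponent $\beta\ge\beta_0$. Let $\tau_i$ be the sum of their geodesic distances to $\bar\xi$. We may assume that their coordinates, divided by $\tau_i$, converge to $y$ and $y'$, where $|y|+|y'|=1$. Divide \eqref{eq:fail} by $\tau_i^{\beta-1}$. By \eqref{eq:gradK} the left side tends to $|\nabla Q(y')-\nabla Q(y)|$. So the last term stays bounded, which forces $y=y'\ne0$. We arrive at $0\ge\frac12|\nabla Q(y)|$, a contradiction.
\end{proof}

Fix a continuous function $b$ on $\Sn$ that equals $-\sum_ja_j$ at each critical point, and define vectors of $\R^{n+1}$ by
\[
V(v)=\int_{\Sn}\nabla K\,v^q,\qquad W(\xi)=\nabla K(\xi)+b(\xi)\,\xi .
\]
By \eqref{eq:K2}, $W$ never vanishes.

\begin{lem}\label{lem:dir}
Let $\xi_i\to\bar\xi$ and $\mu_i\to0^+$. Suppose that positive continuous functions $v_i$ satisfy \eqref{eq:P}, and \eqref{eq:B} on all of $\Sn$. Then, for large $i$, the closed segment from $V(v_i)$ to $W(\xi_i)$ does not contain $0$.
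\end{lem}

\begin{proof}
We are free to pass to subsequences. It suffices to find vectors $E_i$ with $V(v_i)\cdot E_i>0$ and $W(\xi_i)\cdot E_i>0$ for large $i$. If $\nabla K(\bar\xi)\ne0$, then $V(v_i)\to\nabla K(\bar\xi)\int U^q$, and $E_i=\nabla K(\xi_i)$ will do.

Let $\bar\xi$ be critical, and use the coordinates of \eqref{eq:K} in the rescaling of Section \ref{sec:profile}. Put $\tau_i=|y^{(i)}|+\mu_i$, and assume that $(y^{(i)},\mu_i)/\tau_i\to(\bar y,\bar\mu)$. By \eqref{eq:gradK}, the functions $\tau_i^{1-\beta}\nabla K$ tend to $\nabla Q(\bar y+\bar\mu x)$ for each $x$, and they are bounded by $C(1+|x|)^{\beta-1}$ on the whole chart.

\medskip
\emph{Case 1: $\bar y\ne0$.} By dominated convergence,
\[
\tau_i^{1-\beta}V(v_i)\to Z:=\int_{\R^n}\nabla Q(\bar y+\bar\mu x)\,U^q\ud x,\qquad \tau_i^{1-\beta}\nabla K(\xi_i)\to\nabla Q(\bar y).
\]
Here $\partial_jQ(y)=\beta a_j\psi(y_j)$, where $\psi(s)=|s|^{\beta-1}\operatorname{sgn}s$ is odd and strictly increasing. Since $U$ is even, $\int\psi(\bar y_j+\bar\mu x_j)U^q$ is also an odd and strictly increasing function of $\bar y_j$. So $Z_j$ and $\partial_jQ(\bar y)$ have the same sign for each $j$, and $Z\cdot\nabla Q(\bar y)>0$. Again $E_i=\nabla K(\xi_i)$ will do.

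\medskip
\emph{Case 2: $\bar y=0$.} Now $\mu_i/\tau_i\to1$. Since $\nabla K(\xi)\cdot\xi=0$ and $\beta<n$,
\begin{align*}
\mu_i^{-\beta}\,V(v_i)\cdot\xi_i&=-\int_{\Sn}\mu_i^{1-\beta}\nabla K\cdot\frac{\xi-\xi_i}{\mu_i}\,v_i^q\\
&\to-\int_{\R^n}x\cdot\nabla Q(x)\,U^q=\beta\,b(\bar\xi)\int_{\R^n}|x_1|^\beta U^q .
\end{align*}
Also $W(\xi_i)\cdot\xi_i\to b(\bar\xi)\neq0$. So we can take $E_i=b(\bar\xi)\xi_i$.
\end{proof}

\begin{prop}\label{prop:bound}
There is $C_1=C_1(n,\sigma,K)$ such that, for all $t\in[0,1]$, every solution of $v=I(K_tv^p)$ with $V(v)=0$ satisfies $1/C_1\le v\le C_1$.
\end{prop}

\begin{proof}
Suppose that $\max v_i\to\infty$ for a sequence of such solutions. By Lemma \ref{lem:class}, Lemma \ref{lem:profile} and Proposition \ref{prop:key}, a subsequence satisfies the hypotheses of Lemma \ref{lem:dir}. Then $V(v_i)\ne0$ for large $i$, a contradiction.

For the lower bound, $I1=1$ gives $\max v\le A(\max v)^p$, so $\max v\ge1/C$. By the upper bound and smoothing, the solutions are equicontinuous. Hence $\int v^p\ge1/C$, and $v\ge c_02^{-\al}A^{-1}\int v^p\ge 1/C$.
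\end{proof}

\begin{proof}[Proof of the compactness part of Theorem \ref{thm:A}]
By \eqref{eq:KW}, every solution of \eqref{eq:main} has $V(v)=0$. Apply Proposition \ref{prop:bound} with $t=1$. The $C^2$ bound follows by smoothing.
\end{proof}

\section{Existence}\label{sec:exist}

We use the Lefschetz-Hopf formula and the standard properties of the Leray-Schauder degree; see \cite{GD,Ll}. Among these are the facts that a nondegenerate zero has index $\pm1$, and that indices of isolated zeros multiply under composition.

\subsection{The degree of a map of the sphere}

\begin{lem}\label{lem:deg}
The map $g=W/|W|:\Sn\to\Sn$ has degree $\sum_{\xi\in\mathcal C^-}(-1)^{m(\xi)}-(-1)^n$.
\end{lem}

\begin{proof}
The fixed points of $g$ are the points where $\nabla K=0$ and $b>0$, that is, the points of $\mathcal C^-$. Near such a point $\bar\xi$ we have $g(\xi)-\xi=\nabla K/b+O(|\nabla K|^2)$. By \eqref{eq:gradK}, in normal coordinates this reads
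\[
y-g(y)=-\nabla Q(y)/b(\bar\xi)+o(|y|^{\beta-1}).
\]
The fixed point index is thus the local degree of $-\nabla Q$, which is $\prod_j\operatorname{sgn}(-a_j)=(-1)^{n-m(\bar\xi)}$. The Lefschetz-Hopf formula gives $1+(-1)^n\deg g=\sum_{\xi\in\mathcal C^-}(-1)^{n-m(\xi)}$.
\end{proof}

We extend $W$ to $\R^{n+1}$ by $W(\theta\xi)=\theta W(\xi)$ for $\theta\ge0$. The origin is then its only zero, and has index $\deg g$.

\subsection{Proof of the existence part of Theorem \ref{thm:A}}

For positive $v\in C^0(\Sn)$ and $\Lambda\in\R^{n+1}$, let
\[
\cF_t(v,\Lambda)=v-I\big((K_t+\Lambda\cdot\xi)\,v^p\big),\qquad B(v)=\int_{\Sn}\xi\,v^q .
\]
We work in the bounded open set
\[
\Omega=\{(v,\Lambda)\in C^0(\Sn)\times\R^{n+1}:\ 1/C_2<v<C_2,\ |\Lambda|<1\},
\]
where $C_2>C_1$ is large. By smoothing, all the maps and homotopies below are compact perturbations of the identity on $\overline\Omega$.

We first observe that
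\begin{equation}\label{eq:mult}
\cF_t(v,\Lambda)=0\ \text{ and }\ tV(v)=0\quad\Longrightarrow\quad\Lambda=0 .
\end{equation}
Indeed, \eqref{eq:KW} for the coefficient $K_t+\Lambda\cdot\xi$ reads $tV(v)+\int\nabla(\Lambda\cdot\xi)\,v^q=0$. Taking the scalar product with $\Lambda$ gives $\int|\nabla(\Lambda\cdot\xi)|^2v^q=0$, so $\Lambda=0$.

In particular, a zero of the map $(\cF_1,V)$ yields a solution of \eqref{eq:main}. We compute the degree of this map in three steps.

\medskip
\emph{Step 1. Deforming $K$ to $1$.} By \eqref{eq:mult} and Proposition \ref{prop:bound}, the map $(\cF_t,V)$ has no zero on $\partial\Omega$ for any $t\in[0,1]$. Hence
\[
\deg\big((\cF_1,V),\Omega,0\big)=\deg\big((\cF_0,V),\Omega,0\big).
\]

\emph{Step 2. Deforming $V$ to $W\circ B$.} By \eqref{eq:mult} and the Liouville theorem, the zeros of $\cF_0$ are the pairs $(v_{\xi_0,\lambda},0)$. For $\lambda>1$ the bubble \eqref{eq:bubble} is a strictly increasing function of $\xi\cdot\xi_0$. So $B(v_{\xi_0,\lambda})$ is a positive multiple of $\xi_0$, and $W(B(v_{\xi_0,\lambda}))$ is a positive multiple of $W(\xi_0)$.

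If $\xi_i\to\bar\xi$ and $\lambda_i\to\infty$, then $v_{\xi_i,\lambda_i}$ satisfies \eqref{eq:P} and \eqref{eq:B} with $\mu_i=1/\lambda_i$. By Lemma \ref{lem:dir}, $\lambda$ is therefore bounded on the zeros of
\[
\big(\cF_0,\ (1-s)V+s\,W\circ B\big),\qquad 0\le s\le1 .
\]
For $C_2$ large, none of these zeros lies on $\partial\Omega$. Hence
\[
\deg\big((\cF_0,V),\Omega,0\big)=\deg\big((\cF_0,W\circ B),\Omega,0\big).
\]

\emph{Step 3. The final map.} We have $(\cF_0,W\circ B)=(\mathrm{id}\times W)\circ\Phi$ with $\Phi=(\cF_0,B)$. By Step 2, the only zero of $\Phi$, and so of the composition, is $(1,0)$. The derivative of $\Phi$ at this point is
\[
(\phi,\Lambda)\mapsto\Big(\phi-pI\phi-\frac1p\,\Lambda\cdot\xi,\ \ q\int_{\Sn}\xi\,\phi\Big).
\]
Suppose that $(\phi,\Lambda)$ is in its kernel, and expand in spherical harmonics. The eigenvalue of $1-pI$ vanishes in degree one and in no other degree. So the first component gives $\Lambda=0$ and shows that $\phi$ has degree one. The second component then gives $\phi=0$. Being an injective compact perturbation of the identity, the derivative is invertible, and $\Phi$ has index $\pm1$ at $(1,0)$. The index of $\mathrm{id}\times W$ at the origin is $\deg g$.

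\medskip

Combining the three steps with Lemma \ref{lem:deg}, we obtain
\[
\deg\big((\cF_1,V),\Omega,0\big)=\pm\Big(\sum_{\xi\in\mathcal C^-}(-1)^{m(\xi)}-(-1)^n\Big).
\]
Under \eqref{eq:index} this number is not zero. Hence \eqref{eq:main} has a solution, which is $C^2$ by smoothing. This completes the proof of Theorem \ref{thm:A}. \qed

\end{document}
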